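\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title[Nef vector bundles with $c_1\leq n-2$]{Nef vector bundles on a projective $n$-space with first Chern class at most $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

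\begin{abstract}
In characteristic zero, we determine the nef vector bundles of any rank on $\PP^n$ with $c_1\leq n-2$, for every $n\geq 3$. They are globally generated and have an explicit two-term resolution by sums of line bundles. For this description the bound $n-2$ is optimal. The same description holds on a smooth Fano complete intersection of codimension $m$ and index $\iota$ when $c_1\leq \iota-m-5$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a nef vector bundle $\cE$ on $\PP^n$, of rank $r$ and first Chern class $c_1$, over an algebraically closed field $K$ of characteristic zero. If $c_1\leq n$, then $\PP(\cE)$ is a Fano manifold, so one expects a short list of possibilities. The list was found by Peternell, Szurek and Wi\'sniewski \cite{PSW} for $c_1\leq 2$ (see also \cite{Oh2}). For $c_1=3$ it was found by Ohno \cite{Oh1}, up to three undecided cases. Ohno also showed that nef bundles with $c_1=3$ on $\PP^2$ need not be globally generated.

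Here we treat all values of $c_1$ at once. Let $H$ be the pullback of the hyperplane class to $\PP(\cE)$.

\begin{thm}\label{main}
Let $n\geq 3$, and let $\cE$ be a nef vector bundle on $\PP^n$ with $c_1\leq n-2$. Then there is an exact sequence
\begin{equation}\label{standard}
0\to \cB^{\vee}\oplus\cO^{\oplus s}\to \cA\oplus\cO^{\oplus t}\to\cE\to 0,
\end{equation}
where $\cA=\bigoplus\cO(a_i)$ and $\cB=\bigoplus\cO(b_j)$ are possibly empty sums with $a_i,b_j\geq 1$ and $\sum a_i+\sum b_j=c_1$. In particular, $\cE$ is globally generated.

Moreover, any vector bundle $\cE$ on $\PP^n$ for which $-K_{\PP(\cE)}-3H$ is nef has a twist that is nef with $c_1\leq n-2$.
\end{thm}

Every pair $(\cA,\cB)$ occurs. An example is $\cA\oplus P(\cB)$, where $P(\cB)$ is the dual of the kernel of $H^0(\cB)\otimes\cO\to\cB$. The bound is optimal: $\Omega_{\PP^n}(2)$ is nef with $c_1=n-1$, and it has no resolution (\ref{standard}) because $H^1(\Omega_{\PP^n})\neq 0$.

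\begin{cor}\label{corollary}
Let $\cE$ be a nef vector bundle on $\PP^n$, $n\geq 3$, with $c_1\leq n-2$.
\begin{enumerate}
\item[$(1)$] $\cE$ is the quotient of $\cA\oplus P(\cB)\oplus\cO^{\oplus t}$ by a trivial subbundle.
\item[$(2)$] If $H^0(\cE^\vee)=H^1(\cE^\vee)=0$, then $\cE\cong\cA\oplus P(\cB)$.
\item[$(3)$] If $r<n$, then $\cE$ is a direct sum of line bundles.
\end{enumerate}
\end{cor}

Globally generated bundles have been classified for $c_1\leq 5$ in \cite{AM,SU,ACM,ACM5} and the papers cited there. Anghel, Coand\u{a} and Manolache \cite[Introduction]{ACM} conjectured statement (2) for globally generated bundles with $c_1\leq n-1$, with the exceptions $\Omega_{\PP^n}(2)$ and $\Omega^{n-2}_{\PP^n}(n-1)$ at $c_1=n-1$. Corollary~\ref{corollary} contains the range $c_1\leq n-2$ of this conjecture and extends it to nef bundles. The main difficulty in the extension is that a nef bundle is not known in advance to have even one non-zero section. We do not settle the cases $c_1=n-1$ and $c_1=n$. Fano bundles of rank two on projective spaces and quadrics are treated in \cite{APW}.

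Nef bundles on quadrics with $c_1\leq 2$ are classified in \cite{PSW,Oh3}. Our method applies to all Fano complete intersections, and it stays within an additive constant, depending only on the codimension, of the index.

\begin{thm}\label{ci}
Let $Z\subset\PP^N$ be a smooth complete intersection of $m\geq 1$ hypersurfaces of degree at least two, with $\omega_Z=\cO(-\iota)$. Then every nef vector bundle $\cE$ on $Z$ with $\det\cE=\cO(c_1)$ and $c_1\leq\iota-m-5$ has a resolution $(\ref{standard})$.
\end{thm}

For hypersurfaces the bound $\iota-6$ cannot be raised to $\iota-4$, because of the spinor bundles on the quadrics of dimension six and eight.

Both theorems rest on the following vanishing theorem, in which the base and the twist $\cL$ are arbitrary.

\begin{thm}\label{vanishing}
Let $\cE$ be a vector bundle on a smooth projective variety $Z\subset\PP^N$, and suppose that $-K_{\PP(\cE)}-\ell H$ is nef for an integer $\ell$. Then, for every line bundle $\cL$ on $Z$,
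\begin{enumerate}
\item[$(1)$] $H^i(S^a\cE\otimes\cL)=0$ for $a\geq 0$ and $1\leq i\leq\ell-2$;
\item[$(2)$] $H^i(\cE^\vee\otimes\cL)=0$ for $2\leq i\leq\ell-2$.
\end{enumerate}
\end{thm}

If $\cE$ is globally generated and $\omega_Z^{-1}\otimes\det\cE^\vee(-\ell)$ is nef, then (2) follows by applying (1) to $P(\cE)$. In general no such bundle is available. Instead we turn a class in $H^2(\cE^\vee\otimes\cL)$ into a family of extensions of $\cE$, and apply logarithmic Akizuki--Nakano vanishing to a general member of the family.

For Theorem~\ref{main} we obtain in this way $H^1_*(\cE)=H^{n-2}_*(\cE)=0$. We then show that if any cohomology remained between these two degrees, $H^2(\sEnd\cE(j))$ would be non-zero for some $j\geq -2$. The Akizuki--Nakano theorem on $\PP(\cE)$ forbids this.

Several ingredients have precedents. Converting an extremal cohomology class into a morphism from a bundle of forms belongs to Horrocks' method. Theorem~\ref{vanishing} (1) is related to the log terminality of Cox rings of Fano varieties \cite{GOST}, although we give a direct proof. In Lemma~\ref{key} we use the argument of the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM}. Lemmas~\ref{rigidity} and \ref{criterion} are graded relatives of Auslander's rigidity theorem \cite{Au} and of the splitting criteria of Kempf \cite{Ke}, Luk--Yau, and Huneke--Wiegand \cite{HW}.

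In \S\ref{prelim} we list the results that we quote. Theorem~\ref{vanishing} (1) is proved in \S\ref{setup} and Theorem~\ref{vanishing} (2) in \S\ref{keysection}. Three algebraic lemmas occupy \S\ref{lemmas}, and the classification is completed in \S\ref{proofs}. In \S\ref{remarks} we compare our list with that of \cite{Oh1} and exclude the three cases left open there.

\subsection{Notation and conventions}
Unless further restricted, $Z\subset\PP^N$ is a smooth connected projective variety of dimension $n$, and $\cE$ is a vector bundle of rank $r$ on $Z$. We write $\pi\colon X=\PP(\cE)=\operatorname{Proj}S(\cE)\to Z$, and $\xi$ for the tautological class of any projective bundle. Pullbacks from $Z$ are often omitted, and line bundles are often written additively. We put
\[
T=T_{\PP^N}|_Z,\qquad \Omega^i=\Omega^i_{\PP^N}|_Z,\qquad H^i_*(\cF)=\textstyle\bigoplus_jH^i(\cF(j)).
\]
The bundle $\Omega^i(i+1)$ is globally generated. For complexes of graded modules, $\Ext^q(C,C')_j$ denotes $\Hom(C,C'(j)[q])$ in the graded derived category.

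\section{Preliminaries}\label{prelim}

Besides Kawamata--Viehweg vanishing and the basepoint-free and cone theorems \cite{KM}, we use the following four results.

(A) Let $Y$ be smooth and projective, $\Delta$ a reduced simple normal crossing divisor, and $\Gamma$ a $\mathbb{Q}$-divisor supported on $\Delta$. Let $L$ be a divisor with $L-\Gamma$ ample. Then
\[
H^q\bigl(\Omega_Y^p(\log\Delta)(L-\lfloor\Gamma\rfloor-\Delta)\bigr)=0\qquad(p+q>\dim Y).
\]
This is \cite[Theorem 2.1.1]{AMPW}; it goes back to Esnault--Viehweg and Steenbrink. The cases $p=\dim Y$ and $p=\dim Y-1$ read
\begin{align}
H^q\bigl(\cO_Y(K_Y+L-\lfloor\Gamma\rfloor)\bigr)&=0\qquad(q\geq 1),\label{KV}\\
H^q\bigl(T_Y(-\log\Delta)(K_Y+L-\lfloor\Gamma\rfloor)\bigr)&=0\qquad(q\geq 2).\label{AN}
\end{align}

(B) Let $\varphi\colon X\to X'$ be a surjective morphism of projective varieties with $X$ smooth, and let $A$ be an ample line bundle on $X'$. Then $R^i\varphi_*\omega_X$ is torsion-free, and $R^i\varphi_*\omega_X\otimes A$ has no higher cohomology \cite[Theorem 2.1]{Ko}.

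(C) Let $Q$ be a graded complete intersection defined by forms of degrees $\delta_1,\dots,\delta_m$, and let $M$ be a finitely generated graded $Q$-module. There are classes $\chi_i\in\Ext^2_Q(M,M)_{-\delta_i}$ whose Yoneda action makes $\Ext^*_Q(M,K)$ a finitely generated module over the polynomial ring $K[\chi_1,\dots,\chi_m]$. This is due to Gulliksen and Eisenbud; see \cite[\S 9.1]{Av}.

(D) For an $(a+e)\times a$ matrix of regular functions on a variety, with $e\geq 0$, every component of the locus where the rank is less than $a$ has codimension at most $e+1$. This is Macaulay's bound for maximal minors.

\section{Set-up and proof of Theorem~\ref{vanishing} (1)}\label{setup}

We say that $\cE$ satisfies $(F_\ell)$ if $\Lambda=-K_X-\ell H$ is nef. Since $\Lambda$ is $\pi$-ample, $\Lambda+bH$ is ample for $b\gg 0$. Hence $(F_\ell)$ implies that
\begin{equation}\label{ample}
\Lambda+cH\ \text{ is ample for every rational } c>0.
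\end{equation}
By adjunction, it also implies $(F_{\ell-1})$ for the restriction of $\cE$ to a smooth connected hyperplane section.

\begin{lemma}\label{first}
Assume $(F_\ell)$, and let $\cF=S^a\cE\otimes\cL$ with $a\geq 0$ and $\cL$ a line bundle.
\begin{enumerate}
\item[$(1)$] $H^i_*(\cF)=0$ for $1\leq i\leq\ell-2$.
\item[$(2)$] If $\ell\geq 2$, $H^{\ell-1}(\cF)\neq 0$ and $H^{\ell-1}(\cF(1))=0$, then $H^0(\cF(\ell))\neq 0$ and $\Lambda$ is not big.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\leq i\leq\ell-1$. Suppose that $H^p_*(\cF)=0$ for $0<p<i$, that $H^i(\cF(1))=0$, and that $0\neq\eta\in H^i(\cF)$. We claim that $H^0(\cF(i+1))\neq 0$ and that the nef divisor $-K_X-(i+1)H$ is not big. Statement (1) follows from the claim by induction on $i$, using (\ref{ample}) and Serre vanishing. Statement (2) is then the case $i=\ell-1$.

Tensor with $\cF$ the exterior powers of the Euler sequence,
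\[
0\to\wedge^{p-1}T\to\cO(p)^{\oplus\binom{N+1}{p}}\to\wedge^pT\to 0\qquad(1\leq p\leq i).
\]
Since $H^{i-p+1}(\cF(p))=0$ for these $p$, the composite of the connecting maps $H^0(\wedge^iT\otimes\cF)\to H^i(\cF)$ is surjective. This composite is the cup product with a class in $H^i(\Omega^i)$. So $\eta$ lies in the image of $H^i(v)$ for some $v\colon\Omega^i\to\cF$. As $v\neq 0$ and $\Omega^i(i+1)$ is globally generated, $H^0(\cF(i+1))\neq 0$.

Put $L=a\xi+\cL$. Then $v$ corresponds to a morphism $\pi^*\Omega^i\to\cO_X(L)$, with image $\mathfrak{b}\otimes\cO_X(L)$ for a non-zero ideal $\mathfrak{b}$. Take a log resolution $\mu\colon Y\to X$ with $\mathfrak{b}\cO_Y=\cO_Y(-B)$. The line bundle $\cO_Y(\mu^*L-B)$ is a quotient of the pullback of $\Omega^i$. Hence $G=\mu^*L-B+(i+1)H$ is nef, and $\eta$ lies in the image of the composite
\[
H^i(\mu^*L-B)\to H^i(\mu^*L-B+K_{Y/X})\to H^i(\mu^*L+K_{Y/X})\cong H^i(X,L).
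\]
The divisor in the middle equals $K_Y+G+\mu^*(-K_X-(i+1)H)$. If $-K_X-(i+1)H$ were big, the middle group would vanish by the Kawamata--Viehweg theorem, and $\eta$ would be zero.
\end{proof}

\section{Key Lemma}\label{keysection}

\begin{lemma}\label{key}
Assume that $r\geq 2$, that $(F_3)$ holds, and that $H^2(S^a\cE\otimes\cL)=0$ for all $a\geq 0$ and all line bundles $\cL$. Then $H^2(\cE^\vee\otimes\cL)=0$ for all line bundles $\cL$.
\end{lemma}

\begin{proof}
By Serre vanishing and descending induction on the twist, we may assume $H^2(\cE^\vee\otimes\cL(-1))=0$ and must show that any $\theta\in H^2(\cE^\vee\otimes\cL(-2))$ is zero. Put $W=\Omega^1(2)$, and let $h\in H^1(W(-2))$ be the class of the Euler sequence. Tensoring that sequence with $\cE^\vee\otimes\cL(-2)$, we find that
\begin{equation}\label{thetav}
\theta=v\cup h\quad\text{for some } v\in H^1(W^\vee\otimes\cE^\vee\otimes\cL).
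\end{equation}
Represent $v$ by a cocycle $(v_{\alpha\beta})$ on an affine cover $(U_\alpha)$ of $Z$.

\smallskip
\emph{Step 1: a family of extensions.}
The class $v$ defines an extension
\[
0\to W^\vee\otimes\cL\to\cE'\to\cE\to 0.
\]
Let $\mathbf{W}=\operatorname{Spec}S(W^\vee)$ be the total space of $W$, and let $u$ be the tautological section of $W$ on $\mathbf{W}$. Pushing the extension out along $u\colon W^\vee\to\cO$ gives, on $\mathbf{W}$,
\[
0\to\cL\to\mathbf{E}\to\cE\to 0 .
\]
Thus $\mathbf{E}$ is glued from copies of $\cL\oplus\cE$ by the unipotent matrices with off-diagonal entry $v_{\alpha\beta}(u)$. Put $\mathbf{X}=\PP(\mathbf{E})$. It contains $\mathbf{D}=X\times_Z\mathbf{W}$ as a divisor of class $\xi-\cL$.

Write $\Lambda=-K_X-3H=r\xi+\cM$, where $\cM=(\omega_Z\otimes\det\cE)^{-1}(-3)$. We denote the class $r\xi+\cM$ on $\mathbf{X}$ by $\Lambda$ as well. Since $X$ is Fano, $|a\Lambda|$ is basepoint-free on $X$ for some $a>0$.

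All sections of $a\Lambda$ on $X$ lift to $S^{ar}\cE'\otimes\cM^a$. Indeed, the kernel of $S^{ar}\cE'\otimes\cM^a\to S^{ar}\cE\otimes\cM^a$ is filtered by the bundles $S^iT\otimes S^{ar-i}\cE$, $i\geq 1$, twisted by line bundles. The Euler sequence resolves $S^iT$ by two sums of line bundles. Hence these graded pieces have no $H^1$, by Lemma~\ref{first} (1) and our assumption on $H^2$.

Through $\cE'\to\mathbf{E}$, the lifts give sections of $a\Lambda$ on $\mathbf{X}$ whose base ideal $\mathfrak{a}$ has no zeros on $\mathbf{D}$. Choose a log resolution $\mu\colon\mathbf{Y}\to\mathbf{X}$ of $\mathfrak{a}$ by blow-ups with centres over the zero locus of $\mathfrak{a}$. Write $\mathfrak{a}\cO_{\mathbf{Y}}=\cO(-\mathbf{F})$ and $\mathbf{B}=\mathbf{F}_{\rm red}$. Then $\mathbf{B}$ is disjoint from $\mathbf{D}$, and $a\mu^*\Lambda-\mathbf{F}$ is basepoint-free. There is an effective divisor $\mathbf{G}$ supported on $\mathbf{B}$ with $-\mathbf{G}$ relatively ample for $\mu$.

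\smallskip
\emph{Step 2: a general member.}
Let $\mathbf{S}$ be $\mathbf{Y}$, or $\mathbf{D}$, or an intersection of components of $\mathbf{B}$. Since $W$ is globally generated, the variety
\[
\{(y,w)\in\mathbf{S}\times H^0(W)\mid u(y)=w(y)\}
\]
is an affine bundle over $\mathbf{S}$, and so it is smooth. By generic smoothness over $H^0(W)$, we can fix $w\in H^0(W)$ such that the section $u-w$ of $W$ vanishes transversally on every such $\mathbf{S}$.

Let $Y\subset\mathbf{Y}$ and $X_w\subset\mathbf{X}$ be the zero schemes of $u-w$. Then $X_w=\PP(w^*\mathbf{E})$ is a $\PP^r$-bundle over $Z$, and $Y$ is smooth and projective. Denote by $B,D,F,G$ the restrictions of $\mathbf{B},\mathbf{D},\mathbf{F},\mathbf{G}$ to $Y$. Then $B+D$ is a simple normal crossing divisor, $D\cong X$, and $B\cap D=\emptyset$. The morphism $\mu\colon Y\to X_w$ is an open immersion off the divisor $B$. Hence $Y$ is connected and $\mu$ is birational.

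Put $\Theta=T_Y(-\log(B+D))$ and $\widetilde\Theta=T_{\mathbf{Y}}(-\log(\mathbf{B}+\mathbf{D}))|_Y$. By transversality, the derivative of $u-w$ gives an exact sequence
\begin{equation}\label{normal}
0\to\Theta\to\widetilde\Theta\to W\to 0 .
\end{equation}

\smallskip
\emph{Step 3: there is an effective divisor $R$ supported on $B$ with}
\begin{equation}\label{logvanishing}
H^2\bigl(Y,\Theta(R-D-2H)\bigr)=0.
\end{equation}
On $X_w$ we have $-K_{X_w}-D=\Lambda+3H$, and $\Lambda$ is ample over $Z$. Choose rational numbers $b,\delta>0$ such that $\mu^*\Lambda+bH-\delta G$ is ample. For a small rational $\varepsilon>0$, the divisor
\[
A=(1-\varepsilon)(\mu^*\Lambda-F/a)+\varepsilon(\mu^*\Lambda+bH-\delta G)+(1-\varepsilon b)H
\]
is ample. It can be written as
\[
A=-K_Y-D-2H-\Gamma,\qquad \Gamma=(1-\varepsilon)F/a+\varepsilon\delta G-K_{Y/X_w},
\]
and $\Gamma$ is supported on $B$. Put $R=-\lfloor\Gamma\rfloor$. Then (\ref{AN}), with $\Delta=B+D$, gives (\ref{logvanishing}).

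It remains to see that $R$ is effective. Applying (\ref{KV}) to $A+2H$ gives $H^1(\cO_Y(R-D))=0$. So the section $1$ of $\cO_D(R)=\cO_D$ lifts to a non-zero rational function $g$ with $\operatorname{div}g+R\geq 0$. Every component with positive coefficient in $R$ is $\mu$-exceptional. Hence $g$ is regular on $X_w$, and so it is constant. Therefore $R\geq 0$.

\smallskip
\emph{Step 4: conclusion.}
The vector group $\cE^\vee\otimes\cL$ acts on $\mathbf{E}$ by unipotent automorphisms, and so it acts by translations on the fibres of $\mathbf{X}\setminus\mathbf{D}\to\mathbf{W}$. The constant vector fields on $\mathbb{A}^r=\PP^r\setminus D_0$ form a frame of $T_{\PP^r}(-\log D_0)(-D_0)$. Hence the infinitesimal action is an isomorphism
\[
\rho\colon\cE^\vee\otimes\cL\xrightarrow{\ \sim\ }T_{\mathbf{X}/\mathbf{W}}(-\log\mathbf{D})(-\mathbf{D}).
\]
On $D\cong X$ it yields an exact sequence
\begin{equation}\label{onD}
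0\to\pi^*(\cE^\vee\otimes\cL)\xrightarrow{\rho}\Theta(-D)|_D\to\pi^*(T_Z\otimes\cL)(-\xi)\to 0 .
\end{equation}

Over $U_\alpha$ we have $\mathbf{X}=\PP(\cL\oplus\cE)\times_Z\mathbf{W}$. This product structure lifts $W=T_{\mathbf{W}/Z}$ by a map $\tau_\alpha\colon W\to T_{\mathbf{X}}(-\log\mathbf{D})$, which splits (\ref{normal}) on the part of $Y\setminus B$ over $U_\alpha$. Two of the product structures differ by the translation by $v_{\alpha\beta}(u)$, which is linear in $u$. Hence, with a fixed sign,
\[
\tau_\alpha-\tau_\beta=\pm\,\rho\circ v_{\alpha\beta}.
\]
The right-hand side takes values in $\Theta(-D)$. So the $\tau_\alpha$ agree along $D$ and define $\tau\colon W|_D\to\widetilde\Theta|_D$.

Let $\Theta'\subset\widetilde\Theta$ consist of the local sections whose restriction to $D$ lies in the image of $\tau$. We obtain an exact sequence on $Y$,
\[
0\to\Theta(-D)\to\Theta'\to W\to 0,
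\]
with class $\kappa\in H^1(Y,W^\vee\otimes\Theta(-D))$. The $\tau_\alpha$ are local splittings of this sequence over $Y\setminus B$, so $\kappa$ restricts there to $\pm\rho_*v$. By (\ref{thetav}), the restriction map
\[
H^2(Y,\Theta(-D-2H))\to H^2(D,\Theta(-D-2H)|_D)
\]
sends $\kappa\cup h$ to $\pm\rho_*\pi^*\theta$. Since $R$ is effective and disjoint from $D$, this map factors through the group in (\ref{logvanishing}). Hence $\rho_*\pi^*\theta=0$. As $r\geq 2$, all direct images under $\pi$ of the last term of (\ref{onD}) vanish. So $\rho_*\pi^*$ is injective, and $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Part (1) is Lemma~\ref{first} (1), and it implies (2) when $r=1$. Let $r\geq 2$. For $i=2$ we have $\ell\geq 4$, so Lemma~\ref{key} applies by (1). For $3\leq i\leq n$, take a general hyperplane section $Z'$. By induction on $i$, we have $H^{i-1}_*((\cE^\vee\otimes\cL)|_{Z'})=0$. Hence $H^i(\cE^\vee\otimes\cL(j))$ injects into $H^i(\cE^\vee\otimes\cL(j+1))$ for every $j$, and Serre vanishing finishes the proof.
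\end{proof}

To reach the optimal bound on $\PP^n$ we also need the case $\ell=3$.

\begin{lemma}\label{three}
If $Z=\PP^n$, $n\geq 3$, $r\geq 2$ and $(F_3)$ holds, then $H^2_*(\cE^\vee)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{key} we may assume that $H^2(S^a\cE(k))\neq 0$ for some $a\geq 0$ and some $k$. Take $k$ maximal for this $a$, and put $L=a\xi+kH$. By Lemma~\ref{first} (2), $\Lambda=-K_X-3H$ is not big and $L+3H$ is effective. Since $X$ has Picard number two, the nef and non-big classes $\Lambda$ and $H$ span its pseudo-effective cone. So $L+3H\equiv(a/r)\Lambda+cH$ with $c\geq 0$. If $c>0$, then $L-K_X$ is ample by (\ref{ample}), which contradicts $H^2(X,L)\neq 0$. Hence $L-K_X\equiv(1+a/r)\Lambda$.

Let $\varphi\colon X\to X'$ be the extremal contraction supported by $\Lambda$. Then $L-K_X$ is the pullback of an ample line bundle on $X'$. By (B), $R^2\varphi_*\omega_X$ is non-zero and torsion-free. So a general fibre $F$ has $H^2(F,\omega_F)\neq 0$. As $F$ is a Fano manifold with $-K_F=3H|_F$, it follows that $\dim F=2$ and $(F,H|_F)\cong(\PP^2,\cO(1))$. Thus $\pi$ maps $F$ isomorphically onto a plane $\Pi$. Twist $\cE$ so that $\xi|_F=0$. Then $\Lambda=r\xi$.

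The normal bundle of $F$ in $X$ is trivial, and there are exact sequences
\begin{gather*}
0\to T_{X/\PP^n}|_F\to N_{F/X}\to\cO_\Pi(1)^{\oplus n-2}\to 0,\\
0\to\cO_\Pi\to\cE^\vee|_\Pi\to T_{X/\PP^n}|_F\to 0.
\end{gather*}
They show that $H^1(\cE^\vee(j)|_\Pi)=0$ for $j\leq -2$. This property passes to each linear space containing $\Pi$, one dimension at a time, by the restriction sequence and the vanishing of $H^1$ for $j\ll 0$. In particular it holds on a hyperplane. Hence $H^2(\cE^\vee(j-1))\to H^2(\cE^\vee(j))$ is injective for $j\leq -2$.

On the other hand, $R\pi_*T_X(-\xi)=\cE^\vee$. For $j\geq -2$, the divisor $-K_X-\xi+jH=(r-1)\xi+(j+3)H$ is ample, so (\ref{AN}) gives $H^2(\cE^\vee(j))=0$. The two statements together prove the lemma.
\end{proof}

\section{Lemmas}\label{lemmas}

Put $S=K[x_0,\dots,x_N]$.

\begin{lemma}\label{rigidity}
Let $C$ be a complex of graded $S$-modules whose total cohomology is non-zero and finite-dimensional, and let $1\leq q\leq N+1$. Then $\Ext^q_S(C,C)_j\neq 0$ for some $j\geq -q$.
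\end{lemma}

\begin{proof}
Replace $C$ by a finite free resolution, and then divide by the acyclic subcomplex of elements of sufficiently large degree. We may thus assume $\dim_KC<\infty$. Make $E=\Hom_K(C,C)$ a complex of graded modules over $P=K[z_0,\dots,z_N]$ by $z_if=x_if-fx_i$. Let $\mathsf{K}_\bullet$ be the Koszul resolution of $K$ over $P$. The Koszul resolution of the diagonal gives $\RHom_S(C,C)=\Hom_P(\mathsf{K}_\bullet,E)$. Writing $*$ for the $K$-dual, we get
\begin{equation}\label{dual}
(\Ext^q_S(C,C)_j)^*\cong\Tor^P_q(K,E^*)_{-j}.
\end{equation}

The supertrace $E\to K$ is a $P$-linear chain map. It is non-zero on cohomology, because $H^0(E)=\bigoplus_i\operatorname{End}_KH^i(C)$. Let $\mathsf{F}_\bullet$ be the minimal graded free resolution of the complex $E^*$. The dual of the supertrace lifts to a degree-preserving chain map $\phi\colon\mathsf{K}_\bullet\to\mathsf{F}_\bullet$, which is non-zero on $H_0$.

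We claim that $\phi_q\neq 0$. Suppose that $\phi_p=0$ for some $p$ with $1\leq p\leq N+1$. Then $\phi_{p-1}\partial=0$. Since $\Ext_P^{p-1}(K,P)=0$, we can write $\phi_{p-1}=\sigma\partial$ with $\sigma\colon\mathsf{K}_{p-2}\to\mathsf{F}_{p-1}$, where $\mathsf{K}_{-1}=0$. Modifying $\phi$ by the homotopy $\sigma$ makes $\phi_{p-1}=0$. Repeating this, we reach $\phi_0=0$, a contradiction.

Now $\mathsf{K}_q$ is generated in degree $q$, so $\mathsf{F}_q$ has a generator of degree at most $q$. The lemma follows from (\ref{dual}) and the minimality of $\mathsf{F}_\bullet$.
\end{proof}

From now on $Z\subset\PP^N$ is a smooth complete intersection of dimension $n\geq 3$, cut out by forms $f_1,\dots,f_m$ of degrees $\delta_i\geq 2$. We allow $m=0$, and we put $\iota=N+1-\sum\delta_i$.

Let $M=H^0_*(\cE)$, and let $I$ be the \v{C}ech complex of $\bigoplus_j\cE(j)$ for the standard affine cover. Thus $H^i(I)=H^i_*(\cE)$. For every complex $C$ with finitely generated total cohomology,
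\begin{equation}\label{adjunction}
\Ext^p_S(C,I)_j=\Ext^p_{\PP^N}(\widetilde C,\cE(j)).
\end{equation}

\begin{lemma}\label{criterion}
Let $q\geq m+2$. Suppose that
\begin{enumerate}
\item[$(a)$] $H^i_*(\cE)=H^{i+1}_*(\cE^\vee)=0$ for $1\leq i\leq q-1$;
\item[$(b)$] $\Ext^q_{\PP^N}(\cE,\cE(j))=0$ for $j\geq -q$.
\end{enumerate}
Then $H^i_*(\cE)=0$ for $1\leq i\leq n-2$.
\end{lemma}

\begin{proof}
Consider the truncations $I'=\tau_{\leq n-2}I$, $I''=\tau_{\geq n-1}I$ and $C=\tau_{\geq 1}I'$. They fit in distinguished triangles
\[
I'\to I\to I''\to,\qquad M\to I'\to C\to.
\]
Suppose that $C$ is not acyclic. Its cohomology is finite-dimensional. By $(a)$ and Serre duality, it lies in the degrees from $q$ to $n-q-1$. In particular $q\leq N$. We shall study the maps
\[
\Ext^q_S(C,C)\xrightarrow{\alpha}\Ext^{q+1}_S(C,M)\xleftarrow{\beta}\Ext^q_S(M,M)\xrightarrow{\gamma}\Ext^q_S(M,I).
\]

By (\ref{adjunction}), $\RHom_S(C,I)=0$. Hence $\Ext^q_S(C,I')=\Ext^{q-1}_S(C,I'')$. This group is zero, since $I''[q-1]$ has cohomology only in degrees at least $n-q$. So $\alpha$ is injective.

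Likewise $\Ext^i_S(K,I')=\Ext^{i-1}_S(K,I'')=0$ for $i\leq n-1$. By the self-duality of the Koszul complex, $\Tor^S_p(K,I')=0$ for $p\geq N+2-n=m+2$. So the minimal free resolution of $I'$ has no terms in homological degree $m+2$ or higher. Thus $\Ext^{q+1}_S(I',M)=0$, and $\beta$ is surjective.

Finally, $\tau_{\geq 1}I$ has cohomology only in degrees at least $q$. Thus $\Ext^{q-1}_S(M,\tau_{\geq 1}I)=0$, and $\gamma$ is injective.

It now follows from $(b)$ and (\ref{adjunction}) that $\Ext^q_S(C,C)_j=0$ for all $j\geq -q$. This contradicts Lemma~\ref{rigidity}.
\end{proof}

\begin{lemma}\label{lines}
Let $\iota\geq 2$. Let $\psi\colon\cB_0\to\cB_1$ be a morphism between sums of line bundles $\cO_Z(b)$ with $b\geq 1$, given by a matrix with no non-zero constant entry. Suppose that $\cB_0\neq 0$ and that $H^0(\psi(-1)|_L)$ is injective for every line $L\subset Z$. Then $c_1(\cB_1)-c_1(\cB_0)\geq\iota-2$.
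\end{lemma}

\begin{proof}
Let $\Sigma\subset K^{N+1}\times K^{N+1}$ be the set of pairs $(x,y)$ such that every $f_i(sx+ty)$ is zero in $K[s,t]$. It is defined by $\sum(\delta_i+1)$ equations, so each of its components has dimension at least $\iota+n+1$. The linearly dependent pairs in $\Sigma$ form a subset of dimension $n+2$, and every other pair spans a line in $Z$. In particular $Z$ contains a line, and so $e=c_1(\cB_1)-c_1(\cB_0)\geq 0$.

Multiplication by the matrix $\psi(sx+ty)$ gives a linear map
\[
\Psi(x,y)\colon\bigoplus K[s,t]_{b-1}\to\bigoplus K[s,t]_{b'-1},
\]
where $b$ and $b'$ run over the degrees of the summands of $\cB_0$ and $\cB_1$. The two spaces have dimensions $c_1(\cB_0)>0$ and $c_1(\cB_1)$. The map depends polynomially on $(x,y)$, and $\Psi(0,0)=0$. By (D), it fails to be injective on a subset of $\Sigma$ of dimension at least $\iota+n-e$. By hypothesis this subset consists of dependent pairs. Hence $\iota+n-e\leq n+2$.
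\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{ci}}\label{proofs}

We treat the two theorems together, putting
\[
(\ell,q)=(3,2)\ \text{ if } m=0,\qquad(\ell,q)=(m+5,m+3)\ \text{ if } m\geq 1.
\]
Line bundles need no argument, so let $r\geq 2$. We shall derive (\ref{standard}) from the following three conditions:
\begin{equation}\label{hyp}
(F_\ell),\qquad \cE|_L \text{ is nef for every line } L\subset Z,\qquad 0\leq c_1\leq\iota-\ell.
\end{equation}
Since $-K_X-\ell H=r\xi+(\iota-\ell-c_1)H$, these conditions hold for the nef bundles of both theorems. Note that $n\geq\iota\geq 6$ when $m\geq 1$.

For the last assertion of Theorem~\ref{main}, twist $\cE$ so that $0\leq n-2-c_1<r$. A quotient $\cE|_L\to\cO_L(e)$ defines a curve in $X$, and $(F_3)$ gives $re+n-2-c_1\geq 0$. Hence $e\geq 0$, and (\ref{hyp}) holds again. The resolution (\ref{standard}) will then show that this twist is nef.

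\subsection{The intermediate cohomology}
Let $j>-\ell$. By (\ref{ample}) and (\ref{AN}), we have $H^p(T_X(jH))=0$ for $p\geq 2$. As $\ell\leq\iota$, we also have $H^p(T_Z(j))=0$ for $p\geq 2$ and $H^p(\cO_Z(j))=0$ for $p\geq 1$. If $m=0$, then $H^1(T_Z(j))=0$ as well. Now use the sequence
\[
0\to T_{X/Z}\to T_X\to\pi^*T_Z\to 0
\]
and the isomorphism $\sEnd\cE\cong\cO_Z\oplus R\pi_*T_{X/Z}$. We obtain
\begin{equation}\label{end}
H^p(\sEnd\cE(j))=0\quad\text{for } j>-\ell \text{ and } p\geq q-m.
\end{equation}

The sheaf $\mathcal{E}xt^k_{\PP^N}(\cE,\cE)$ is $\sEnd\cE\otimes\wedge^k\bigl(\bigoplus_i\cO(\delta_i)\bigr)$, and it vanishes for $k>m$. Since $q<\ell$, the local-to-global spectral sequence and (\ref{end}) give condition $(b)$ of Lemma~\ref{criterion}. Condition $(a)$ follows from Theorem~\ref{vanishing}, together with Lemma~\ref{three} when $m=0$. Therefore
\begin{equation}\label{depth}
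H^i_*(\cE)=0\qquad(1\leq i\leq n-2).
\end{equation}

\subsection{The projective dimension}
Let $Q=S/(f_1,\dots,f_m)$. We claim that $M$ has finite projective dimension over $Q$. This is clear if $m=0$.

Suppose that it fails, so that $m\geq 1$. By (C), one of the classes $\chi_i$ is not nilpotent. Choose $k$ with $n-2k\in\{3,4\}$. By (\ref{depth}), $\tau_{\geq 1}I$ has cohomology only in degrees at least $n-1$. Hence the map
\[
\Ext^{2k}_Q(M,M)\to\Ext^{2k}_Q(M,I)=H^{2k}_*(\sEnd\cE)
\]
is injective, and $\chi_i^k$ gives $H^{2k}(\sEnd\cE(-k\delta_i))\neq 0$. By Serre duality,
\[
H^{n-2k}(\sEnd\cE(k\delta_i-\iota))\neq 0.
\]
But $n-2k\geq 3=q-m$ and $k\delta_i-\iota\geq 2k-n\geq -4>-\ell$. This contradicts (\ref{end}) and proves the claim.

By (\ref{depth}), $M$ has depth at least $n=\dim Q-1$. By the Auslander--Buchsbaum formula, its projective dimension is at most one. Its minimal resolution gives
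\begin{equation}\label{minimal}
0\to\cF_1\to\cF_0\to\cE\to 0,
\end{equation}
where the $\cF_i$ are sums of line bundles and the matrix has no non-zero constant entry.

\subsection{The degrees of the summands}
Let $\cF_i^+$ and $\cF_i^-$ be the sums of the summands of $\cF_i$ of positive and of negative degree. For a line $L\subset Z$, the bundle $\cE(-1)|_L$ has $h^0=c_1$ and $h^1=0$. Restricting (\ref{minimal}) to $L$, we get
\begin{multline*}
0\to H^0(\cF_1^+(-1)|_L)\to H^0(\cF_0^+(-1)|_L)\to K^{c_1}\\
\to H^1(\cF_1^-(-1)|_L)\to H^1(\cF_0^-(-1)|_L)\to 0.
\end{multline*}
Let $\psi$ be either the block $\cF_1^+\to\cF_0^+$ of the matrix or the transposed block $(\cF_0^-)^\vee\to(\cF_1^-)^\vee$. By this sequence and Serre duality on $L$, the map $H^0(\psi(-1)|_L)$ is injective for every $L$. Its cokernel has dimension at most $c_1\leq\iota-3$. By Lemma~\ref{lines}, the source of $\psi$ is zero.

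Hence $\cF_1^+=0$ and $\cF_0^-=0$, so (\ref{minimal}) has the form (\ref{standard}). This proves Theorems~\ref{main} and \ref{ci}.\qed

\subsection{Proof of Corollary~\ref{corollary}}
Put $\mathcal{U}=H^0(\cB)^*\otimes\cO$, and let $\lambda\colon\cB^\vee\to\mathcal{U}$ be the dual of the evaluation map. Its cokernel is $P(\cB)$. The map $H^0(\cB)\otimes H^0(\cO(a))\to H^0(\cB(a))$ is surjective for $a\geq 0$. So the injection $\beta\colon\cB^\vee\to\cF_0=\cA\oplus\cO^{\oplus t}$ in (\ref{standard}) factors through $\lambda$. Hence
\[
\Coker\bigl((\beta,\lambda)\colon\cB^\vee\to\cF_0\oplus\mathcal{U}\bigr)\cong\cF_0\oplus P(\cB).
\]
This cokernel maps onto $\Coker\beta$ with kernel $\mathcal{U}$, and $\Coker\beta$ maps onto $\cE$ with kernel $\cO^{\oplus s}$. As $H^1(\cO)=0$, we obtain (1).

If $H^1(\cE^\vee)=0$, the surjection in (1) splits. If also $H^0(\cE^\vee)=0$, then neither $\cE$ nor $\cA\oplus P(\cB)$ has a trivial summand. So (2) follows from the Krull--Schmidt theorem.

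If $\cF_1\neq 0$ in (\ref{minimal}), the matrix drops rank exactly at the origin of $K^{n+1}$. Then (D) gives $r+1\geq n+1$. This proves (3).\qed

\section{Two remarks on the case $c_1=3$}\label{remarks}

\begin{rmk}
For $c_1=3$ there are ten pairs $(\cA,\cB)$. They correspond to the cases (1), (2), (3), (5), (6), (9), (11), (12), (13) and (15) of \cite[Theorem 1]{Oh1}. Theorem~\ref{main} shows that these are all the cases for $n\geq 5$.
\end{rmk}

\begin{rmk}
The cases (18), (19) and (20) of \cite[Theorem 1]{Oh1} do not occur for any $n$, so \cite[Question 1]{Oh1} has a negative answer. Indeed, a bundle in case (18) is a nef bundle on $\PP^2$ with $c_1=3$, $c_2=9$ and $H^0(\cE(-1))\neq 0$. Then $\xi$ is nef and $\xi-H$ is effective, and yet
\[
\xi^r\cdot(\xi-H)=(c_1^2-c_2)-c_1=-3<0.
\]
This is impossible. As noted in \cite[\S 1]{Oh1}, a bundle in case (19) or (20) would restrict on a plane to a bundle in case (18).
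\end{rmk}

\end{document}
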